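\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bx}{\operatorname{Box}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}

\title{Twists of flat signed graphs are multiplicative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signed bipartite graph is \emph{flat} if each of its four-cycles has an even number of negative edges.
A graph $K$ is \emph{multiplicative} if a product $G\times H$ maps homomorphically to $K$ only when $G$ or $H$ does.
Hedetniemi's conjecture is now known to fail for every clique from $K_4$ on, which leaves the question of what makes a graph multiplicative.
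The examples in the literature are one-dimensional: their box complexes are homotopy equivalent to graphs.
We show that being one-dimensional is neither necessary nor sufficient.
With every flat signed graph we associate a graph, its \emph{twist}, and we prove that all twists are multiplicative.
Consequently, for every finite free $\ZZ_2$-complex $X$, the space $(X\times X)/\pm$ is the box complex of a multiplicative graph.
In particular, there are multiplicative graphs with finite fundamental group and with higher homotopy that survives homomorphic equivalence.
In the other direction, every connected finite free $\ZZ_2$-complex is the box complex of a graph that is not multiplicative; for the circle this answers a question of Wrochna.
The counting argument behind twists also gives a multiplicative digraph whose homomorphism problem is NP-complete.
\end{abstract}

\section{Introduction}\label{sec:intro}

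Write $G\to K$ when there is a homomorphism from $G$ to $K$, and $G\times H$ for the tensor product (definitions are collected in Section~\ref{sec:prelims}).
The product is the meet in the homomorphism order.
The graphs that cannot be split as a meet are the \emph{multiplicative} ones: those $K$ for which $G\not\to K$ and $H\not\to K$ together imply $G\times H\not\to K$.
The problem of describing them, for graphs and for digraphs, goes back to Ne\v{s}et\v{r}il and Pultr~\cite{NP78} and to H\"aggkvist, Hell, Miller and Neumann-Lara~\cite{HHMN88}.

For a long time the central case was Hedetniemi's conjecture that all cliques are multiplicative.
Shitov~\cite{Shi19} disproved it, and by the work of Tardif~\cite{Tar23} no clique $K_n$ with $n\geq4$ is multiplicative.
Recently Raanes~\cite{Raa26} constructed graphs of arbitrarily large chromatic number whose products have bounded chromatic number (see~\cite{Zei26} for a correction to the constant).

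Positive results remain scarce.
They cover $K_3$~\cite{ES85}, odd cycles~\cite{HHMN88}, circular cliques $K_{p/q}$ with $p/q<4$~\cite{Tar05}, and square-free graphs~\cite{Wro17}.
Tardif and Wrochna~\cite{TW19} added the graphs in which every edge lies in at most one square, and the third powers of graphs of girth greater than $12$.
Further examples come from these by adjoint functors~\cite{Tar05,Wro19}.
In each case the proof depends on $K$ looking like a circle, or looking locally like a tree.

In this paper we give a source of multiplicative graphs that needs no such structure.
Take any bipartite graph $\Sigma$ with sides $\Sigma_0,\Sigma_1$, and any function $\sigma\colon E(\Sigma)\to\ZZ_2$ that sums to zero on every four-cycle.
Its \emph{twist} $T(\Sigma)$ has vertex set $\Sigma_0\times\Sigma_1\times\ZZ_2$, and $(a,b,t)$ is adjacent to $(a',b',t')$ when
\begin{equation}\label{eq:twist}
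 ab',\,a'b\in E(\Sigma)\qquad\text{and}\qquad t+t'+\sigma(ab')+\sigma(a'b)=1 .
\end{equation}
Our main result is that \emph{every twist is multiplicative} (Theorem~\ref{thm:main}).
The circular cliques below $4$ are homomorphically equivalent to twists, so this contains the theorems on them from~\cite{ES85,HHMN88,Tar05}, with a proof by double counting.
The interest of the result, however, lies in the fact that $\Sigma$ can be arbitrarily complicated.

\subparagraph{The box complex}
Following Lov\'asz~\cite{Lov78}, one associates with a graph $K$ a space $\Bx(K)$ with a free involution, so that homomorphisms become equivariant maps.
Wrochna~\cite{Wro17} explained the earlier proofs of multiplicativity through the fundamental group of this space.
As far as we know, every multiplicative graph in the literature is homomorphically equivalent to one whose box complex has the homotopy type of a graph.
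Together with the failure for $K_4$, whose box complex is the $2$-sphere, this suggests that multiplicativity might be a matter of having no higher homotopy.
We show that this is wrong in both directions.

First, for every finite free $\ZZ_2$-complex $X$ there is a twist whose box complex is $(X\times X)/\pm$ (Theorem~\ref{thm:box}).
For $X=S^n$ with $n\geq2$, this is a closed $2n$-manifold with fundamental group $\ZZ_2$.
The corresponding multiplicative graph maps to no graph with an aspherical box complex, and every graph homomorphically equivalent to it has infinite $\pi_n$ (Corollary~\ref{cor:spheres}).

Second, Wrochna~\cite{Wro19} left open whether all graphs whose box complex is a circle are multiplicative; see also~\cite{WZ20}.
Tardif and Wrochna~\cite{TW19} announced that a stronger property fails for some graphs close to their examples.
We show that multiplicativity itself fails for some graph whose box complex is a circle.
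The same holds with any connected finite free $\ZZ_2$-complex in place of the circle (Theorem~\ref{thm:negative}).

\subparagraph{Directed graphs}
Among digraphs multiplicativity is a more demanding property: even $K_3$ does not have it~\cite{PR81}.
The classical examples are directed paths, transitive tournaments, directed cycles of prime power length, certain oriented cycles, and duals of oriented trees~\cite{NP78,HHMN88,HZZ94,NT00}; see~\cite{DMSS26} for recent work.
All the examples known to us have a polynomial-time homomorphism problem.
Our double counting needs very little symmetry, and we use it to construct a multiplicative digraph whose homomorphism problem is NP-complete (Theorem~\ref{thm:digraph}).

\subparagraph{Proof outline}
Section~\ref{sec:parity} proves the main theorem.
A homomorphism $G\times H\to T(\Sigma)$ assigns a parity $p(C)$ to each closed walk $C$ of $G$, and a parity $q(D)$ to each closed walk $D$ of $H$.
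This invariant is the one of El-Zahar and Sauer~\cite{ES85}, called half-parity in~\cite{Wro17}.
It is remarked there that it makes sense for every target with a suitable orientation, and that it distinguishes one of the two factors.
In earlier proofs, the step from the invariant to a coloring of that factor depends on the geometry of the target.
Twists are designed so that this step is automatic.

Section~\ref{sec:circular} recovers the circular cliques.
Section~\ref{sec:complex} computes the box complex of a twist when $\Sigma$ is the incidence graph of a triangulation.
Section~\ref{sec:negative} shows how to attach cells to a box complex without creating triangles, and applies this to a product $K_3\times H$.
Section~\ref{sec:digraphs} treats digraphs.
Topology is used only in Sections~\ref{sec:complex} and~\ref{sec:negative}.

\section{Preliminaries}\label{sec:prelims}

\subparagraph{Graphs and walks}
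Graphs are finite, and outside Section~\ref{sec:digraphs} they are simple and undirected.
A \emph{homomorphism} is a map of vertices that takes edges to edges.
Two graphs are \emph{homomorphically equivalent} if each maps to the other.
In the product $G\times H$, the vertices $(g,h)$ and $(g',h')$ are adjacent when $gg'\in E(G)$ and $hh'\in E(H)$.

An \emph{oriented edge} $e=gg'$ is an ordered pair of adjacent vertices, and $e^{-1}=g'g$.
We regard a closed walk $C$ as a cyclic sequence of $|C|$ oriented edges, and sums over $e\in C$ are taken with multiplicity.
A $\ZZ_2$-valued function on the edges of a graph or multigraph sums to zero on all closed walks exactly when it has the form $gg'\mapsto\tau(g)+\tau(g')$ for some function $\tau$ on the vertices.

\subparagraph{Signed graphs and twists}
A \emph{bigraph} $\Sigma$ is a bipartite graph with named sides $\Sigma_0,\Sigma_1$.
Its edges are written $ab$ with $a\in\Sigma_0$ and $b\in\Sigma_1$.
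For example, $G\times K_2$ is a bigraph whose edges are the oriented edges of $G$.
It is connected when $G$ is connected and not bipartite.

A \emph{signed bigraph} is a bigraph with at least one edge, together with a function $\sigma\colon E(\Sigma)\to\ZZ_2$.
It is \emph{flat} if
\[
 \sigma(ab)+\sigma(a'b)=\sigma(ab')+\sigma(a'b')
\]
whenever these four pairs are edges.
The twist $T(\Sigma)$ is defined by~\eqref{eq:twist}.
That condition is symmetric and creates no loops.
Every edge $ab$ of $\Sigma$ gives an edge between $(a,b,0)$ and $(a,b,1)$, so all bipartite graphs map to $T(\Sigma)$.

\subparagraph{Complexes}
We identify a finite poset with the realization of its order complex.
For a bigraph $\Sigma$, let $B(\Sigma)$ be the poset of \emph{bicliques}, ordered by inclusion.
These are the pairs $(A,B)$ of non-empty sets $A\subseteq\Sigma_0$, $B\subseteq\Sigma_1$ with $A\times B\subseteq E(\Sigma)$.
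Let $N(\Sigma)$ be the simplicial complex of those subsets of $\Sigma_0$ that have a common neighbor.

The \emph{box complex} of a graph is $\Bx(G)=B(G\times K_2)$, also known as $\operatorname{Hom}(K_2,G)$, with the free involution $(A,B)\mapsto(B,A)$.
A \emph{$\ZZ_2$-map} is a continuous map that commutes with the involutions.
A homomorphism $G\to K$ induces a $\ZZ_2$-map $\Bx(G)\to\Bx(K)$.
By a \emph{free $\ZZ_2$-complex} we mean a non-empty finite simplicial complex with a simplicial involution $x\mapsto-x$ that fixes no point.
We write $\simeq_{\ZZ_2}$ for equivariant homotopy equivalence.

We use the following standard results; see~\cite{Bjo95,tD87,Dol83,Hat02}.

\begin{fact}\label{fact:top}\leavevmode
\begin{enumerate}
\item Order-preserving maps $f,g$ between posets with $f\leq g$ are homotopic.
\item An order-preserving map $f\colon P\to Q$ is a homotopy equivalence if $f^{-1}(Q_{\geq q})$ is contractible for every $q\in Q$.
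\item Let a finite group act freely and cellularly on two CW complexes. An equivariant map between them that is a homotopy equivalence is an equivariant homotopy equivalence.
\item There is no $\ZZ_2$-map from an $n$-connected free $\ZZ_2$-complex to a free $\ZZ_2$-complex of dimension at most $n$.
\item A $\ZZ_2$-map from the antipodal sphere $S^n$ to itself has odd degree.
\item The fundamental group of a finite aspherical complex is torsion-free.
\end{enumerate}
\end{fact}

The next lemma is also well known; for box complexes see~\cite{BK06}.

\begin{lemma}\label{lem:dowker}
For every bigraph $\Sigma$, the map $\delta\colon(A,B)\mapsto A$ is a homotopy equivalence from $B(\Sigma)$ to the face poset of $N(\Sigma)$.
\end{lemma}
\begin{proof}
Let $A$ be a face, and let $A^*$ be its set of common neighbors.
The bicliques $(A',B)$ with $A'\supseteq A$ form a contractible poset, because $(A',B)\geq(A,B)\leq(A,A^*)$.
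Apply Fact~\ref{fact:top}(2).
\end{proof}

\section{Parity invariants of closed walks}\label{sec:parity}

In the three lemmas of this section, $\Sigma$ is a flat signed bigraph, $G$ and $H$ are connected and not bipartite, and $\mu\colon G\times H\to T(\Sigma)$ is a homomorphism.
We write $\mu(g,h)=(a(g,h),b(g,h),t(g,h))$.
All sums are in $\ZZ_2$.

For oriented edges $e=gg'$ of $G$ and $d=hh'$ of $H$, the pair $a(g,h)\,b(g',h')$ is an edge of $\Sigma$.
Let $s(e,d)$ be its sign.
Condition~\eqref{eq:twist} then reads
\begin{equation}\label{eq:edge}
 s(e,d)+s(e^{-1},d^{-1})=1+t(g,h)+t(g',h').
\end{equation}
For closed walks $C$ in $G$ and $D$ in $H$, put
\[
 p_d(C)=\sum_{e\in C}\bigl(s(e,d)+s(e^{-1},d)\bigr),\qquad
 q_e(D)=\sum_{d\in D}\bigl(s(e,d)+s(e,d^{-1})\bigr).
\]
Flatness is needed only for the following lemma.

\begin{lemma}\label{lem:independent}
The value $p_d(C)$ does not depend on $d$, and $q_e(D)$ does not depend on $e$.
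\end{lemma}
\begin{proof}
Let $C$ visit the vertices $g_i$, with $i$ taken modulo $|C|$, and let $d=hh'$.
Grouping the terms by the terminal vertex of the oriented edge of $G$, we get
\[
 p_d(C)=\sum_i\Bigl(\sigma\bigl(a(g_{i-1},h)\,b(g_i,h')\bigr)+\sigma\bigl(a(g_{i+1},h)\,b(g_i,h')\bigr)\Bigr).
\]
Let $h''$ be another neighbor of $h$.
Each of $a(g_{i-1},h)$ and $a(g_{i+1},h)$ is adjacent to both $b(g_i,h')$ and $b(g_i,h'')$.
By flatness, replacing $h'$ with $h''$ does not change the $i$-th summand.
So $p_d(C)$ is the same for two oriented edges with a common initial vertex.

Grouping the terms by the initial vertex instead gives
\[
 p_d(C)=\sum_i\Bigl(\sigma\bigl(a(g_i,h)\,b(g_{i-1},h')\bigr)+\sigma\bigl(a(g_i,h)\,b(g_{i+1},h')\bigr)\Bigr).
\]
In the same way, this shows that $p_d(C)$ is the same for two oriented edges with a common terminal vertex.
Thus $d\mapsto p_d(C)$ takes equal values on any two incident edges of the connected bigraph $H\times K_2$, and so it is constant.
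The statement for $q$ follows by exchanging $G$ and $H$.
\end{proof}

From now on we write $p(C)$ and $q(D)$.
The two invariants are tied by one identity.

\begin{lemma}\label{lem:count}
For all closed walks $C$ in $G$ and $D$ in $H$,
\[
 |D|\,p(C)+|C|\,q(D)=|C|\,|D|\pmod2 .
\]
\end{lemma}
\begin{proof}
Sum~\eqref{eq:edge} over all $e\in C$ and $d\in D$.
On the right, every pair consisting of a position on $C$ and a position on $D$ occurs once as $(g,h)$ and once as $(g',h')$.
The values of $t$ therefore cancel, which leaves $|C||D|$.
On the left, write each term as
\[
 \bigl(s(e,d)+s(e^{-1},d)\bigr)+\bigl(s(e^{-1},d)+s(e^{-1},d^{-1})\bigr).
\]
The total is $\sum_{d\in D}p_d(C)+\sum_{e\in C}q_{e^{-1}}(D)$.
By Lemma~\ref{lem:independent}, this equals $|D|\,p(C)+|C|\,q(D)$.
\end{proof}

For a twist, the right values of the invariant are all that a homomorphism needs.

\begin{lemma}\label{lem:color}
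If $p(C)=|C|\pmod 2$ for every closed walk $C$ in $G$, then $G\to T(\Sigma)$.
\end{lemma}
\begin{proof}
Fix an oriented edge $d=hh'$ of $H$.
The quantity $1+s(e,d)+s(e^{-1},d)$ does not depend on the orientation of $e$, and by assumption it sums to zero on every closed walk.
Hence there is a function $\tau\colon V(G)\to\ZZ_2$ with
\[
 \tau(g)+\tau(g')+s(e,d)+s(e^{-1},d)=1\qquad\text{for all }e=gg' .
\]
Define $\gamma(g)=\bigl(a(g,h),\,b(g,h'),\,\tau(g)\bigr)$.
For $e=gg'$, the pairs $a(g,h)\,b(g',h')$ and $a(g',h)\,b(g,h')$ are edges of $\Sigma$, with signs $s(e,d)$ and $s(e^{-1},d)$.
So $\gamma(g)$ and $\gamma(g')$ satisfy~\eqref{eq:twist}.
\end{proof}

\begin{theorem}\label{thm:main}
For every flat signed bigraph $\Sigma$, the twist $T(\Sigma)$ is multiplicative.
\end{theorem}
\begin{proof}
Suppose that $G\times H$ maps to $T(\Sigma)$ and that neither factor does.
Replace each factor with a component that does not map to $T(\Sigma)$.
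These components are not bipartite, so they contain odd cycles $C_0$ and $D_0$.

Lemma~\ref{lem:count} gives $p(C_0)+q(D_0)=1$.
By symmetry we may assume that $q(D_0)=0$.
Applying Lemma~\ref{lem:count} to $D_0$ and an arbitrary closed walk $C$ in $G$, we get $p(C)=|C|$.
Then $G\to T(\Sigma)$ by Lemma~\ref{lem:color}, a contradiction.
\end{proof}

The lemmas can be applied separately to $G\times D_0$ and to $C_0\times H$, since $p(C_0)$ and $q(D_0)$ are determined on $C_0\times D_0$.
It is therefore enough for $\mu$ to be defined on the union of these two subgraphs.
In the terminology of~\cite{TW19}, twists are \emph{strongly} multiplicative.

\section{The case when \texorpdfstring{$\Sigma$}{Sigma} comes from an orientation}\label{sec:circular}

Call an orientation of a graph $K$ \emph{even} if every four-cycle has an even number of edges pointing each way around it.
These are the orientations of the remark in~\cite{Wro17} mentioned in the introduction.
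An orientation makes $\Sigma=K\times K_2$ a signed bigraph: put $\sigma(ab)=0$ if the edge points from $a$ to $b$, and $\sigma(ab)=1$ otherwise.

\begin{lemma}\label{lem:orientation}
The signed bigraph $\Sigma$ is flat if and only if the orientation is even.
The map $v\mapsto(v,v,0)$ embeds $K$ in $T(\Sigma)$ as an induced subgraph.
\end{lemma}
\begin{proof}
The flatness condition is trivial when $a=a'$ or $b=b'$.
Otherwise $a,b,a',b'$ is a four-cycle of $K$.
The number of its edges that point backwards is congruent to $\sigma(ab)+(1+\sigma(a'b))+\sigma(a'b')+(1+\sigma(ab'))$, which proves the first claim.
The second claim follows from~\eqref{eq:twist}, because $\sigma(uv)+\sigma(vu)=1$ for every edge $uv$.
\end{proof}

Thus every $n$-vertex graph with an even orientation is an induced subgraph of a multiplicative graph on $2n^2$ vertices.
This applies to all square-free graphs, so twists have unbounded chromatic number.
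Whenever $T(\Sigma)$ also maps back to $K$, the graph $K$ is itself multiplicative.

This happens for the circular clique $K_{p/q}$ with $p/q<4$.
Its vertex set is $\ZZ_p$, and $a,b$ are adjacent when $b-a$ is congruent to one of $q,\dots,p-q$.
We obtain a short proof of the following known theorem, which includes $K_3$ and the odd cycles.

\begin{corollary}[\cite{ES85,HHMN88,Tar05}]\label{cor:circular}
For $2\leq p/q<4$, the graph $K_{p/q}$ is homomorphically equivalent to a twist, and hence multiplicative.
\end{corollary}
\begin{proof}
Represent the vertices by $0,\dots,p-1$, and orient every edge towards its larger end.
Regard $\sigma(ab)\in\{0,1\}$ as an integer, and put $\ell(ab)=b-a+p\,\sigma(ab)$.
Then $q\leq\ell(ab)\leq p-q$.

Consider the alternating sum $\ell(ab)-\ell(a'b)+\ell(a'b')-\ell(ab')$.
It is $p$ times the corresponding alternating sum of signs, and its absolute value is at most $2(p-2q)<p$.
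So it vanishes, and $\Sigma$ is flat.

By Lemma~\ref{lem:orientation}, it remains to map $T(\Sigma)$ to $K_{p/q}$.
Give the vertex $(a,b,t)$ the value $m=a+b+pt\in\ZZ_{2p}$.
For adjacent vertices with values $m$ and $m'$, condition~\eqref{eq:twist} yields
\[
 m'-m\equiv\ell(ab')-\ell(a'b)+p\pmod{2p}.
\]
The right side lies between $2q$ and $2p-2q$.
Hence $\lfloor m/2\rfloor\in\ZZ_p$ defines a homomorphism to $K_{p/q}$.
\end{proof}

\section{The case when \texorpdfstring{$\Sigma$}{Sigma} comes from a complex}\label{sec:complex}

Let $X$ be a free $\ZZ_2$-complex.
The map $(u,v)\mapsto(v,-u)$ generates a free action of $\ZZ_4$ on $X\times X$, and its square is $(u,v)\mapsto(-u,-v)$.
It therefore induces a free involution on
\[
 Y(X)=(X\times X)/\bigl((u,v)\sim(-u,-v)\bigr).
\]
We now realize $Y(X)$ as the box complex of a twist.

Subdivide $X$ barycentrically until every vertex $v$ is at distance at least $3$ from $-v$ in the $1$-skeleton.
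Let $I$ be the incidence bigraph: $I_0$ is the set of vertices of $X$, $I_1$ is the set of non-empty faces, and adjacency is membership.
Then $N(I)=X$.

No walk of length at most $4$ in $I$ joins an element to its negative.
For vertices this is our assumption.
For a face $F$, such a walk would give a face that meets both $F$ and $-F$, and then some $w\in F$ would be within distance $2$ of $-w$.

It follows that $I$ is a double cover of the bigraph $\Sigma=I/\pm$.
Choose a representative $\hat a$ for each vertex $a$ of $\Sigma$.
Define $\sigma(ab)$ by requiring that $\hat a$ be adjacent to $(-1)^{\sigma(ab)}\hat b$.
A four-cycle of total sign $1$ would lift to a walk of length $4$ from an element to its negative, so $\Sigma$ is flat.
We write $T_X$ for its twist.

Identify the vertex $(a,b,t)$ of $T_X$ with the class $\pm(\hat a,(-1)^t\hat b)$ in $(I_0\times I_1)/\pm$.
Condition~\eqref{eq:twist} then says that $\pm(x,y)$ and $\pm(x',y')$ are adjacent exactly when
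\begin{equation}\label{eq:geometric}
 x\in\eps y'\quad\text{and}\quad\eps x'\in-y\qquad\text{for some }\eps\in\{+,-\}.
\end{equation}
Let $Z$ be the bigraph with both sides equal to $I_0\times I_1$, in which $(x,y)\in Z_0$ is adjacent to $(x',y')\in Z_1$ when $x\in y'$ and $x'\in-y$.

\begin{lemma}\label{lem:cover}
The map $J(A,B)=(B,-A)$ generates a free action of $\ZZ_4$ on $B(Z)$.
The quotient of $B(Z)$ by $J^2$, with the involution induced by $J$, is $\Bx(T_X)$.
\end{lemma}
\begin{proof}
If $(x,y)\in Z_0$ is adjacent to $(x',y')\in Z_1$, then $(x',y')\in Z_0$ is adjacent to $(-x,-y)\in Z_1$.
So $J$ is an automorphism of $B(Z)$, and $J^2$ is negation.

By~\eqref{eq:geometric} we have $Z/\pm=T_X\times K_2$.
Sending $(x,y)\in Z_0$ to $x$ and $(x',y')\in Z_1$ to $y'$ gives a homomorphism $Z\to I$ that commutes with negation.
Hence no walk of length at most $4$ in $Z$ joins a vertex to its negative.
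This makes $Z\to T_X\times K_2$ a double cover in which four-cycles lift to four-cycles.

A complete bipartite graph is connected, and its cycles are generated by four-cycles.
So every biclique of $T_X\times K_2$ lifts to exactly two bicliques of $Z$, which are disjoint and are exchanged by negation.
A lift of a chain of bicliques is determined by the lift of its largest member.
Therefore $J^2$ acts freely, with quotient $\Bx(T_X)$, and $J$ induces the exchange of the two sides.
\end{proof}

\begin{lemma}\label{lem:product}
There is a homotopy equivalence $B(Z)\to X\times X$ that carries $J$ to $(u,v)\mapsto(v,-u)$.
\end{lemma}
\begin{proof}
Let $\pr_0,\pr_1$ be the projections of $I_0\times I_1$.
Define $\pi\colon B(Z)\to B(I)\times B(I)$ by $\pi(A,B)=(P,Q)$, where
\[
 P=(\pr_0A,\ \pr_1B),\qquad Q=(\pr_0B,\ -\pr_1A).
\]
Then $\pi(J(A,B))=(Q,-P)$.
For bicliques $P=(P_0,P_1)$ and $Q=(Q_0,Q_1)$ of $I$, the pair
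\[
 \rho(P,Q)=\bigl(P_0\times(-Q_1),\ Q_0\times P_1\bigr)
\]
is a biclique of $Z$.
Both maps preserve order, and they satisfy $\pi\rho=\mathrm{id}$ and $\rho\pi\geq\mathrm{id}$.
So $\pi$ is a homotopy equivalence.
Compose it with $\delta\times\delta$, where $\delta\colon B(I)\to N(I)=X$ is the map of Lemma~\ref{lem:dowker}, which commutes with negation.
\end{proof}

\begin{theorem}\label{thm:box}
For every free $\ZZ_2$-complex $X$, the graph $T_X$ is multiplicative and $\Bx(T_X)\simeq_{\ZZ_2}Y(X)$.
\end{theorem}
\begin{proof}
Multiplicativity is Theorem~\ref{thm:main}.
By Fact~\ref{fact:top}(3), the map of Lemma~\ref{lem:product} is a $\ZZ_4$-homotopy equivalence.
Divide by the subgroup of order two and apply Lemma~\ref{lem:cover}.
\end{proof}

Higher homotopy can be added to a box complex cheaply, by attaching a bipartite graph at a vertex.
It then disappears on passing to a homomorphically equivalent graph.
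The homotopy in Theorem~\ref{thm:box} does not disappear in this way.

\begin{corollary}\label{cor:spheres}
Let $X$ and $X'$ be simply connected free $\ZZ_2$-complexes.
\begin{enumerate}
\item If $T_X\to K$, then some component of $\Bx(K)$ is not aspherical.
\item There is a $\ZZ_2$-map $\Bx(T_X)\to\Bx(T_{X'})$ if and only if there is a $\ZZ_2$-map $X\to X'$.
\item If $n\geq2$ and $K$ is homomorphically equivalent to $T_{S^n}$, then some component of $\Bx(K)$ has infinite $\pi_n$.
\end{enumerate}
\end{corollary}
\begin{proof}
For a connected space $Y$ with a free involution, call an element of $\pi_1(Y/\ZZ_2)$ \emph{odd} if it does not lift to a loop in $Y$.
A $\ZZ_2$-map takes odd elements to odd elements.
The group $\pi_1(Y(X)/\ZZ_2)$ is $\ZZ_4$, and its odd elements are the two generators.

(1) The image of $Y(X)$ lies in one component $W$ of $\Bx(K)$, and $W$ is invariant under the involution.
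A generator of $\ZZ_4$ maps to an element of finite order in $\pi_1(W/\ZZ_2)$ that is odd, and hence non-trivial.
By Fact~\ref{fact:top}(6), $W/\ZZ_2$ is not aspherical, so neither is $W$.

(2) A $\ZZ_2$-map $\varphi\colon X\to X'$ gives the $\ZZ_4$-equivariant map $\varphi\times\varphi$, and so a $\ZZ_2$-map $Y(X)\to Y(X')$.
Conversely, a $\ZZ_2$-map $f\colon Y(X)\to Y(X')$ takes a generator of $\ZZ_4$ to a generator.
It therefore induces an isomorphism between the groups $\pi_1(Y(X))$ and $\pi_1(Y(X'))$, both of order two.
Consequently a lift $\tilde f\colon X\times X\to X'\times X'$ commutes with negation.
The first coordinate of $\tilde f(x,x)$ is then a $\ZZ_2$-map $X\to X'$.

(3) Homomorphisms in both directions give a $\ZZ_2$-map $f\colon Y(S^n)\to Y(S^n)$ that factors through $\Bx(K)$.
The map $S^n\to S^n$ obtained from $f$ in (2) has odd degree, by Fact~\ref{fact:top}(5).
So $f$ is non-zero on $\pi_n(Y(S^n))=\ZZ^2$, and its image there is infinite.
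\end{proof}

In particular, the graphs $T_{S^n}$ with $n\geq2$ are pairwise inequivalent, because $\pi_n(Y(S^m))=0$ for $2\leq n<m$.
None of them maps to a square-free graph or to a circular clique below $4$.

\section{Graphs that are not multiplicative}\label{sec:negative}

Csorba~\cite{Cso07} proved that every free $\ZZ_2$-complex is equivalent to a box complex, and Matsushita~\cite{Mat17} developed a homotopy theory of graphs in which cells can be attached to box complexes.
We need a version of this that keeps a given subgraph and creates no triangles.
Below, $S^{-1}$ is the empty set.

\begin{lemma}\label{lem:attach}
Let $F$ be a triangle-free graph, let $m\geq-1$, and let $\varphi\colon S^m\to\Bx(F)$ be continuous.
Let $W$ be obtained from $\Bx(F)$ by attaching two $(m+1)$-cells, exchanged by the involution, along $\varphi$ and its mirror image.
Then $F$ is a subgraph of a triangle-free graph $F'$ with $\Bx(F')\simeq_{\ZZ_2}W$.
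\end{lemma}
\begin{proof}
Let $N=N(F\times K_2)$, whose faces are the sets of vertices of $F$ with a common neighbor.
Let $\delta\colon\Bx(F)\to N$ be the map of Lemma~\ref{lem:dowker}.
Simplicial approximation and a simplicial mapping cone (as in the proof of \cite[Theorem~2C.5]{Hat02}) give a finite simplicial complex $N^+\supseteq N$ that is homotopy equivalent, relative to $N$, to $N\cup_{\delta\varphi}D^{m+1}$.
After subdividing all faces outside $N$ at their barycenters, we may assume that $N$ is an induced subcomplex of $N^+$.

We take the vertices of $N^+$ outside $N$ to be disjoint from $V(F)$, and call them \emph{new}.
To form $F'$, add the new vertices to $F$.
For each face $S\in N^+\setminus N$, add also a \emph{face vertex} $u_S$ adjacent to the elements of $S$.

Every added edge has exactly one end at a face vertex.
So a triangle of $F'$ would consist of some $u_S$ and two elements of $S$ that are adjacent in $F$.
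As $N$ is induced, these two elements would form a face of $N$, and thus have a common neighbor in $F$.
This is impossible, so $F'$ is triangle-free.

Let $Z^+$ be the induced sub-bigraph of $F'\times K_2$ whose side $0$ consists of $V(F)$ and the new vertices, and whose side $1$ consists of $V(F)$ and the face vertices.
Let $Z^-$ be its mirror image.
Consider a biclique $(A,B)$ of $F'\times K_2$.
\begin{itemize}
\item If $B$ contains a face vertex, then $A$ contains none. Hence $B$ contains no new vertex, and $(A,B)$ lies in $Z^+$.
\item If $A$ contains a face vertex, then $(A,B)$ lies in $Z^-$, by symmetry.
\item Otherwise neither set contains a new vertex, and $(A,B)$ lies in $F\times K_2$.
\end{itemize}
Therefore $\Bx(F')$ is the union of the subcomplexes $B(Z^+)$ and $B(Z^-)$.
They meet in $\Bx(F)$ and are exchanged by the involution.

By construction $N(Z^+)=N^+$, so Lemma~\ref{lem:dowker} gives a homotopy equivalence $B(Z^+)\to N^+$ that extends $\delta$.
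By the choice of $N^+$, there is also a homotopy equivalence $\Bx(F)\cup_\varphi D^{m+1}\to N^+$ that extends $\delta$.
Lift the second through the first, up to homotopy relative to $\Bx(F)$.
This gives a homotopy equivalence $\Bx(F)\cup_\varphi D^{m+1}\to B(Z^+)$ that is the identity on $\Bx(F)$.
Such a map is a homotopy equivalence relative to $\Bx(F)$ \cite[Proposition~0.19]{Hat02}.
Together with its mirror image, it gives $W\simeq_{\ZZ_2}\Bx(F')$.
\end{proof}

\begin{lemma}\label{lem:cylinder}
Let $F$ be a triangle-free graph, and suppose that there is a $\ZZ_2$-map from $\Bx(F)$ to a free $\ZZ_2$-complex $Y$.
Then $F$ is a subgraph of a triangle-free graph $K$ with $\Bx(K)\simeq_{\ZZ_2}Y$.
\end{lemma}
\begin{proof}
Make the map cellular by an equivariant homotopy, and let $M\simeq_{\ZZ_2}Y$ be its mapping cylinder.
There are subcomplexes $\Bx(F)=M_0\subseteq\dots\subseteq M_r=M$, each obtained from the previous one by attaching two cells that are exchanged by the involution.

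Suppose that we have a triangle-free graph $F_i\supseteq F$ and a $\ZZ_2$-homotopy equivalence $h\colon M_i\to\Bx(F_i)$.
Let $\varphi$ be the attaching map of one of the two new cells of $M_{i+1}$.
Lemma~\ref{lem:attach}, applied to $F_i$ and $h\varphi$, gives a triangle-free graph $F_{i+1}\supseteq F_i$ with $\Bx(F_{i+1})\simeq_{\ZZ_2}M_{i+1}$.
Start from $F_0=F$ and take $K=F_r$.
\end{proof}

\begin{theorem}\label{thm:negative}
For every connected free $\ZZ_2$-complex $Y$, there is a graph $K$ with $\Bx(K)\simeq_{\ZZ_2}Y$ that is not multiplicative.
\end{theorem}
\begin{proof}
Let $r=\dim Y+2$.
Let $H$ be the Kneser graph whose vertices are the $r$-subsets of a $(3r-1)$-set, with disjoint sets adjacent.
It is triangle-free.
By Lov\'asz's theorem~\cite{Lov78}, the complex $N(H\times K_2)$ is $(r-2)$-connected, and hence so is $\Bx(H)$.
By Fact~\ref{fact:top}(4), there is no $\ZZ_2$-map $\Bx(H)\to Y$.

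The graph $F=K_3\times H$ maps to $H$, so it is triangle-free.
It also maps to $K_3$, whose box complex is the antipodal circle.
A path in $Y$ from a point to its negative defines a $\ZZ_2$-map from that circle to $Y$.
So Lemma~\ref{lem:cylinder} gives a triangle-free graph $K\supseteq K_3\times H$ with $\Bx(K)\simeq_{\ZZ_2}Y$.

Now $K_3\times H\to K$.
However, $K_3\not\to K$ because $K$ is triangle-free, and $H\not\to K$ because $\Bx(H)$ has no $\ZZ_2$-map to $Y$.
\end{proof}

\section{The case of digraphs}\label{sec:digraphs}

Homomorphisms, products and multiplicativity of digraphs are defined as for graphs, with arcs in place of edges.
We first describe a labeling problem.
We then show that it is the homomorphism problem of a digraph, that this digraph is multiplicative, and that the problem is hard.

In a digraph $D$, write $x\approx y$ if $x$ and $y$ have a common out-neighbor.
On the vertices that have an out-neighbor, this relation is reflexive and symmetric.
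We call its connected components \emph{regions}.

For $i=0,1,2$, let $P_i$ be the oriented path that starts at a root and has, in order, $i+2$ backward arcs, one forward arc, and $4-i$ backward arcs.
A vertex $x$ of $D$ has \emph{type $i$} if some homomorphism $P_i\to D$ takes the root to $x$.
A vertex may have several types, or none.
(Encoding predicates by such paths is a standard device; see~\cite{FV98}.)
A \emph{link} is a sequence $w=(w_0,w_1,w_2,w_3)$ with $w_0\approx w_1\approx w_2\approx w_3$, in which each $w_j$ has type $j\bmod3$.

A labeling $f\colon V(D)\to\ZZ_8$ is \emph{good} if it satisfies two conditions.
\begin{enumerate}
\item[(a)] Whenever $x\approx y$, we have $f(y)-f(x)\in\{-1,0,1\}+4\eps(xy)$ for some $\eps(xy)\in\ZZ_2$.
\item[(b)] For every link $w$, we have $\eps(w_0w_1)+\eps(w_1w_2)+\eps(w_2w_3)=1$.
\end{enumerate}
The function $\eps$ is determined by $f$, and it satisfies $\eps(xy)=\eps(yx)$ and $\eps(xx)=0$.
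Each constraint involves labels from a single region, so we can speak of good labelings of a region.
The digraph $D$ has a good labeling exactly when each of its regions does.

\begin{lemma}\label{lem:dual}
There is a finite digraph $K$ such that, for every digraph $D$, we have $D\to K$ if and only if $D$ has a good labeling.
\end{lemma}
\begin{proof}
View a labeled digraph as a relational structure with one binary relation and eight unary relations.
A violation of (a) is a homomorphic image of the path $x\to z\leftarrow y$, with prescribed labels on $x$ and $y$.
A violation of (b) is a homomorphic image of three such paths in a row, with copies of $P_0,P_1,P_2,P_0$ attached by their roots and with prescribed labels on these four roots.
So a labeling is good exactly when no member of a certain finite set of relational trees maps to it.

Ne\v{s}et\v{r}il and Tardif~\cite{NT00} proved that every finite relational tree has a finite \emph{dual}: a structure maps to the dual if and only if the tree does not map to that structure.
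Let $K^*$ be the product of the duals of our trees.
Let $K$ be the digraph induced on those elements of $K^*$ that lie in at least one unary relation.

A good labeling of $D$ gives a homomorphism to $K^*$ whose image lies in $K$.
Conversely, given $D\to K$, label each vertex with one of the unary relations that contain its image.
The labeled digraph maps to $K^*$, so the labeling is good.
\end{proof}

\begin{lemma}\label{lem:dimult}
If $D\times D'$ has a good labeling, then so does $D$ or $D'$.
\end{lemma}
\begin{proof}
In the product, $(x,x')\approx(y,y')$ holds exactly when $x\approx y$ and $x'\approx y'$.
Also, $(x,x')$ has type $i$ exactly when both coordinates do.
So the links of the product are the pairs of links.

Let $f$ be a good labeling of $D\times D'$, with associated function $\eps$.
Suppose that a region $R$ of $D$ and a region $R'$ of $D'$ have no good labelings.

Let $\Lambda$ be the multigraph on $R$ that has an edge between $w_0$ and $w_3$ for each link $w$ in $R$; loops are allowed.
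Define $\Lambda'$ on $R'$ in the same way.
By a \emph{cycle} we mean a set of links in which every vertex has even degree.
If $\Lambda$ were bipartite, labeling its two sides with $0$ and $4$ would be good.
Hence $\Lambda$ has a cycle $c_0$ of odd size, and similarly $\Lambda'$ has a cycle $c'_0$ of odd size.

Next we split $\eps$ between the two factors.
A sum of three numbers from $\{-1,0,1\}$ that is divisible by $4$ must be zero.
So $\eps$ sums to zero around any three pairwise related vertices.
Fix $r\in R$ and $r'\in R'$, and put
\[
 \alpha(xy)=\eps\bigl((x,r')(y,r')\bigr),\qquad \alpha'(x'y')=\eps\bigl((r,x')(r,y')\bigr).
\]
When $x\approx y$ and $x'\approx y'$, the vertices of $\{x,y\}\times\{x',y'\}$ are pairwise related.
In a walk in $R\times R'$, we can therefore split every step into a step in the first coordinate and a step in the second.
We can also exchange consecutive steps in different coordinates.
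Neither operation changes the sum of $\eps$.

In this way a closed walk at $(r,r')$ turns into its projection to $R\times\{r'\}$, followed by its projection to $\{r\}\times R'$.
Thus $\eps+\alpha+\alpha'$ sums to zero on all closed walks, and there is a function $t\colon R\times R'\to\ZZ_2$ with
\[
 \eps\bigl((x,x')(y,y')\bigr)=\alpha(xy)+\alpha'(x'y')+t(x,x')+t(y,y').
\]
Extend $\alpha$ and $\alpha'$ additively to links and to sets of links.
For links $w$ in $R$ and $w'$ in $R'$, condition (b) becomes
\[
 \alpha(w)+\alpha'(w')=1+t(w_0,w'_0)+t(w_3,w'_3).
\]

Now we count as in Lemma~\ref{lem:count}.
Sum this equation over all $w\in c$ and $w'\in c'$, where $c$ and $c'$ are cycles.
At each vertex, the number of links of $c$ that start there has the same parity as the number that end there, and likewise for $c'$.
So every value of $t$ occurs an even number of times, and
\[
 |c'|\,\alpha(c)+|c|\,\alpha'(c')=|c|\,|c'|\pmod2 .
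\]
In particular $\alpha(c_0)+\alpha'(c'_0)=1$, and by symmetry we may assume that $\alpha'(c'_0)=0$.
Then $\alpha(c)=|c|$ for every cycle $c$ of $\Lambda$.
Hence there is a function $\tau\colon R\to\ZZ_2$ with $\alpha(w)+\tau(w_0)+\tau(w_3)=1$ for every link $w$ in $R$.
The labeling $x\mapsto f(x,r')+4\tau(x)$ is then good on $R$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:hard}
It is NP-hard to decide whether a digraph has a good labeling.
\end{lemma}
\begin{proof}
We reduce from $8$-colorability.
Given a graph $G$, orient its edges arbitrarily, and build a digraph $D$ starting from the vertex set $V(G)$.
For each oriented edge $e=uv$, add two vertices $u_e$ and $v_e$.
Give each of the pairs $\{u,u_e\}$, $\{u_e,v_e\}$, $\{v_e,v\}$ its own common out-neighbor.
Finally, attach by its root a copy of $P_0$ at every vertex of $G$, a copy of $P_1$ at every $u_e$, and a copy of $P_2$ at every $v_e$.

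Put the roots at level $0$, and assign levels to the other vertices so that every arc goes up by one.
The common out-neighbors are at level $1$ and have no out-neighbors.
All the remaining vertices lie at levels $-1,\dots,-5$, and only the far ends of the attached paths lie at level $-5$.
A vertex that has a type must be at level at least $0$, so every vertex of a link is a root.

Consider a homomorphism $P_i\to D$ that takes the root to the root of a copy of $P_j$.
All other vertices of $P_i$ go to negative levels, so they stay in that copy, and the far end goes to the far end.
The homomorphism is therefore onto the arcs of $P_j$.
Between levels $-(j+1)$ and $-(j+2)$, the path $P_j$ has three arcs, while $P_i$ has only one unless $i=j$.
Hence $i=j$, and the links of $D$ are exactly the sequences $(u,u_e,v_e,v)$.

The relation $\approx$ preserves levels, so all vertices other than the roots can be labeled $0$.
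Given $f(u)$ and $f(v)$, labels for $u_e$ and $v_e$ that satisfy (a) and (b) exist exactly when $f(v)-f(u)\in4+\{-3,\dots,3\}$.
In $\ZZ_8$ this says that $f(u)\neq f(v)$.
So $D$ has a good labeling if and only if $G$ is $8$-colorable.
\end{proof}

\begin{theorem}\label{thm:digraph}
There is a finite digraph $K$ that is multiplicative among all digraphs, and for which it is NP-complete to decide whether a given digraph maps to $K$.
\end{theorem}
\begin{proof}
Take $K$ from Lemma~\ref{lem:dual}.
It is multiplicative by Lemma~\ref{lem:dimult}.
Its homomorphism problem is in NP, and it is NP-hard by Lemma~\ref{lem:hard}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

For connected $X$, Theorems~\ref{thm:box} and~\ref{thm:negative} give two graphs whose box complexes are both equivalent to $Y(X)$, one multiplicative and one not.
So the equivariant homotopy type of the box complex does not determine multiplicativity, and when the box complex is connected it never guarantees it.

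Topology does give a necessary condition.
Wrochna~\cite{Wro19} proved that the box complex of a multiplicative graph is multiplicative as a $\ZZ_2$-space: if a product of two free $\ZZ_2$-complexes has a $\ZZ_2$-map to it, then so does one of the factors (see also~\cite{Mat19}).
Hence all the spaces $Y(X)$ are multiplicative.
By Corollary~\ref{cor:spheres}(2), the order given by $\ZZ_2$-maps on all simply connected free $\ZZ_2$-complexes embeds into the order on the multiplicative ones.
Any description of multiplicative spaces or graphs must be rich enough to contain this.

We have not obtained such a description, and twists do not account for all multiplicative graphs by the argument given here.
In particular, Lemma~\ref{lem:orientation} places every square-free graph inside a twist, but it gives no homomorphism back, so it does not reprove the theorem of~\cite{Wro17}.
Our proof reads a coloring of $G$ off a single edge of $H$, and uses the rest of $H$ only to compute one parity.
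It would be interesting to know how much of $H$ is needed for a general multiplicative graph.

\end{document}
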